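# Replica symmetry breaking in mode-locked random lasers: exact solution and the overlap distribution from intensity spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Replica symmetry breaking in random lasers is measured through the intensity fluctuation overlap (IFO). Its equivalence with the Parisi overlap has been derived only in the narrowband approximation, by the replica method. We prove an equivalence on the mode-locked graph, where four modes interact only if their frequencies match. The model has a frequency comb, complex Gaussian couplings, an arbitrary gain profile and saturation of each mode. At every pumping, its free energy is given by a Parisi-type formula with a frequency-dependent order parameter. The usual overlap vanishes by time-translation symmetry and has to be maximized over time delays. Under a vanishing perturbation, the IFO is a strictly increasing function of this aligned overlap. The overlap distribution has an atom at zero, then a gap, and at high pumping positive weight beyond the gap.

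## 1. Introduction

The order parameter of a system with many equilibrium states is a probability law: the distribution $P(q)$ of the overlap between two replicas with the same disorder [2]. Random lasers give unusual access to it, because successive pump shots on one solid sample act as replicas [3]. A spectrometer loses the phases, so the measured quantity is the IFO $\mathcal C$. The interpretation of the experiments, reviewed by Conti, Ghofraniha, Leuzzi and Ruocco [1], rests on the identity $\mathcal C=q^2$ of Antenucci, Crisanti and Leuzzi [4].

That identity comes from a replica calculation on the complete interaction graph, which describes modes of essentially one frequency. In a broadband laser, a frequency matching condition selects the interacting quadruplets. Ref. [1] presents the solution on this mode-locked graph as an open problem. Simulations find a glass transition at which the IFO and overlap distributions become nontrivial together [5,6]. An analytic attempt based on random unitary transformations was inconclusive [7], and the most recent study that we know is again numerical [8]. The rigorous theory of multi-species spin glasses [9,10] treats covariances that depend on finitely many overlaps. Here there is one overlap for each time delay.

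In this paper we solve a mode-locked model and establish the equivalence of the two overlaps in it. Section 2 states the results, Section 3 proves them, and Section 4 discusses their use with measured spectra.

The proofs use Guerra's interpolation [11], the Aizenman–Sims–Starr scheme [12] and the Ghirlanda–Guerra identities [13]. Synchronization of overlaps is due to Panchenko [9]. Concentration of overlaps conditional on an auxiliary cascade was developed by Mourrat [14] and in [10,15]. Our treatment of the self-overlap follows the idea of [16], and the argument for the atom at zero adapts one of Auffinger and Chen [17]. The steps specific to the mode-locked graph are a reduction to $\log^2N$ cavity fields and a cavity scheme based on randomly switching modes off.

## 2. Mode-locked random lasers as complex disordered systems

### 2.1 The model Hamiltonian

Take $N$ equally spaced frequencies, with spacing larger than the linewidth, as in [6]. The amplitudes $a_k$ have intensities $I_k=|a_k|^2$, and the energy is $-H$, where

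$$H(a)=\frac1N\,\mathrm{Re}\sum_{k_1-k_2+k_3-k_4=0}J_{\mathbf k}\,a_{k_1}\bar a_{k_2}a_{k_3}\bar a_{k_4}.$$

The real and imaginary parts of the $J_{\mathbf k}$ are independent standard Gaussians. The parameter $\beta>0$ is the squared pumping rate, and

$$Z=\int e^{\beta H(a)}\prod_k\mu_k(da_k),\qquad F_N=\frac1N\,\mathbb E\log Z .$$

Each $\mu_k$ is an arbitrary rotation-invariant probability measure on the closed unit disc $\mathbb D$. It contains the two-mode term, which on a comb is a diagonal gain profile, and it describes gain saturation.

We thus saturate each mode instead of imposing the spherical constraint of [1]. That constraint is marginal for power condensation on this graph [18], and it was also replaced in [8]. The results on the IFO require intensities that can fluctuate:

$$\mathrm{Var}_{\mu_k}|a|^2\ge\sigma>0\quad\text{for all }k.\tag{1}$$

For two replicas put $z_k=a^1_k\bar a^2_k$. The overlap at time delay $t$ is $\tilde z(t)=N^{-1}\sum_kz_ke^{2\pi ikt}$. Then $\mathbb E H(a^1)H(a^2)=N\,\Xi(z)$, where

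$$\Xi(z)=N\int_0^1|\tilde z(t)|^4dt .$$

The function $\Xi$ is convex, and $\|z\|=\Xi(z)^{1/4}$ is a Gowers $U^2$ norm. For the scalar product $(y,z)=N^{-1}\sum_k\mathrm{Re}\,y_k\bar z_k$, the gradient of $\Xi$ is $4K$, with

$$K_k(z)=\frac1{N^2}\sum_{k_1-k_2+k_3=k}z_{k_1}\bar z_{k_2}z_{k_3}=N\int_0^1\tilde z\,|\tilde z|^2e^{-2\pi ikt}dt .$$

In particular, $(K(z),z)=\Xi(z)$.

### 2.2 An analytic solution beyond the narrowband approximation

A *path* is a nonnegative, nondecreasing, right-continuous function on $[0,1)$ with finitely many values. Vector paths have this property in each coordinate.

Given a scalar path $Q\le V$ and a finite measure $\mu$ on $\mathbb D$, let $\zeta(v)=|\{x:Q(x)\le v\}|$. On $[0,V]\times\mathbb C$, solve

$$\partial_v\Phi+\tfrac12\big(\Delta\Phi+\zeta|\nabla\Phi|^2\big)=0,\qquad \Phi(V,h)=\log\int e^{\mathrm{Re}\,\bar ha-V|a|^2/2}\mu(da).\tag{2}$$

The value $\psi(Q,\mu)=\Phi(0,0)$ does not depend on $V$.

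The associated *single-mode process* is the planar diffusion $dh_v=\zeta\nabla\Phi\,dv+dB_v$ with $h_0=0$. At time $V$, the amplitude $a$ is drawn from the normalized integrand in (2), evaluated at $h_V$. The amplitude and intensity responses are

$$\Gamma(v)=\mathbb E\,\big|\mathbb E[a\mid h_v]\big|^2,\qquad \Theta(v)=\mathrm{Var}\;\mathbb E\big[|a|^2\mid h_v\big].$$

For a spectrum $\rho\in[0,\infty)^N$ and a vector path $p$, set

$$Q_k=4\beta^2K_k(p),\qquad \mu^\rho_k=e^{2\beta^2K_k(\rho)|a|^2}\mu_k,$$

$$\mathcal P(\rho,p)=\frac1N\sum_k\psi(Q_k,\mu_k^\rho)+\frac{3\beta^2}2\int_0^1\big[\Xi(p(x))-\Xi(\rho)\big]dx .$$

Write $\mathcal P_*(\rho)=\inf_p\mathcal P(\rho,p)$ and $\mathcal F_N=\max_{\rho\in[0,1]^N}\mathcal P_*(\rho)$.

**Theorem 1.** For every $\beta$, $F_N-\mathcal F_N\to0$ as $N\to\infty$, uniformly in the measures $\mu_k$.

The modes are decoupled in $\mathcal P$. The graph enters only through the triple convolution $K$.

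### 2.3 Time translations and the Parisi overlap

The Hamiltonian is invariant under the time translation $a_k\mapsto e^{2\pi ikt}a_k$. In ordered lasers this symmetry is known to produce phase waves and vanishing two-mode correlators [19]. It also affects the overlap. Define the usual and the *aligned* overlaps by

$$q_{12}=\mathrm{Re}\,\tilde z(0),\qquad q^*_{12}=\max_t|\tilde z(t)|.$$

**Proposition 1.**

(a) For every realization of the couplings, $\langle q_{12}^2\rangle\le N^{-2}\sum_k\langle I_k\rangle^2\le1/N$.

(b) Under (1), $\mathbb E\langle (q^*_{12})^2\rangle\ge\sigma^4/2-6/\beta-o(1)$.

The usual $P(q)$ is therefore trivial even when the replicas are strongly correlated. The first inequality in (a) also holds for real couplings and for the spherical constraint. This is consistent with the observation in [1] that the simulated side peaks of $P(q)$ need a logarithmic scale, while those of the IFO do not.

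### 2.4 The intensity fluctuation overlap

As is customary in the rigorous theory, we study overlaps under a perturbation that does not change the limiting free energy. It has two parts.

First, choose $u$ uniformly in $[1-\varepsilon,1]$. Keep each mode independently with probability $u$, and otherwise switch it off by replacing $\mu_k$ with $\delta_0$. Replace $\beta$ by $\beta_u=\beta u^{-3/2}$.

Second, let $(\mathsf w_\alpha)_{\alpha\in\mathbb N^L}$ be a Ruelle cascade with exponents $x_\ell=\ell\delta$, $1\le\ell\le L$, where $\delta=1/(L+1)$. Put $x_0=0$ and $x_{L+1}=1$. Let $s=N^{1/3}$, and let $\mathcal S$ be a list of $D=\lceil\log^2N\rceil$ modes, chosen in Section 3.1. Give the pair $(a,\alpha)$ the weight $\mathsf w_\alpha e^{\beta_uH+Y}$, where

$$Y=\sum_{j\in\mathcal S}\Big\{s^2\lambda_jK_j(I)+\sum_{\ell=0}^L\Big[s\gamma_{j\ell}\,G_{j,\alpha|\ell}(a)-\tfrac12s^2\gamma_{j\ell}^2K_j(I)\Big]\Big\}.$$

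Here $\alpha|\ell$ is the ancestor of $\alpha$ at depth $\ell$. The $G_{j,\alpha|\ell}$ are independent centred Gaussian processes with covariance $\mathrm{Re}\,K_j(z)$. The numbers $\lambda_j,\gamma_{j\ell}$ are independent and uniform in $[1,2]$. The term $Y$ changes $\mathbb E\log Z$ by $O(s^2DL)=o(N)$.

We call $u$, the kept set, $\lambda$ and $\gamma$ the *parameters*. The symbol $\mathbb E$ averages over all other randomness. We use two conventions for errors:

- An error is $o(1)$ if its mean modulus over the parameters vanishes when $N\to\infty$ and then $L\to\infty$.
- $A\simeq B$ means that $\mathbb E\langle|A-B|\rangle$ vanishes in the same sense after the further limit $\varepsilon\to0$.

By a diagonal argument, one may instead take $L\to\infty$ and $\varepsilon\to0$ slowly with $N$.

Let $\ell_{12}$ be the depth of the last common ancestor of $\alpha^1$ and $\alpha^2$. The variable $X=x_{\ell_{12}}$ is uniform on $\{x_0,\dots,x_L\}$. Define

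$$\rho=\mathbb E\langle I\rangle,\qquad p(x)=\delta^{-1}\,\mathbb E\langle z\,\mathbf 1_{\ell_{12}=\ell}\rangle\quad(x_\ell\le x<x_{\ell+1}).$$

We shall see that $p$ is a path. Let $\Gamma_k,\Theta_k$ be the responses for $(Q_k,\mu_k^\rho)$, and put

$$q(x)=\frac1N\sum_k\Gamma_k(Q_k(x)),\qquad \mathcal C(x)=\frac1N\sum_k\Theta_k(Q_k(x)).$$

The IFO, centred on the mean spectrum, is

$$\mathcal C_{12}=\frac1N\sum_k(I^1_k-\rho_k)(I^2_k-\rho_k).$$

**Theorem 2.** Assume (1). For every $\beta$, the perturbed model has the following properties.

(a) The pair $(\rho,p)$ solves the variational problem: $\mathcal P(\rho,p)\simeq\mathcal P_*(\rho)\simeq\mathcal F_N$.

(b) $q_{12}\simeq q^*_{12}\simeq q(X)$ and $\mathcal C_{12}\simeq\mathcal C(X)$.

(c) There is an increasing homeomorphism $g$ of $\mathbb R$, determined by $(\rho,p)$ and the $\mu_k$, with $g(0)=0$ and $\mathcal C(x)=g(q(x))$. It satisfies

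$$\kappa\,(q'-q)^2\le g(q')-g(q)\le\kappa^{-1}(q'-q),\qquad0\le q<q'\le1,$$

where $\kappa>0$ depends only on $\beta$ and $\sigma$. Consequently,

$$\boxed{\ \mathcal C_{12}\simeq g(q^*_{12}),\qquad q^*_{12}\simeq g^{-1}(\mathcal C_{12}).\ }$$

(d) For every $\eta>0$, the probability that $\eta<q^*_{12}<\frac1{2\beta}-\eta$ tends to zero. The probability that $q^*_{12}\le\eta$ is asymptotically at least $m=\min\{1,1/(20\beta^2)\}$. For $\beta>12/\sigma^4$, the weight beyond the gap stays bounded away from zero.

For $\beta<1/2$, both overlap distributions therefore concentrate at zero. At high pumping, both have two separated components of positive weight, which is replica symmetry breaking. The gap rules out a continuous onset.

## 3. Derivation of the solution

Constants $C,c$ may depend on $\beta$ and $\sigma$, and on a lower bound for $u$ when one is fixed. They never otherwise depend on the $\mu_k$.

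### 3.1 Preliminary tools

**Fourier inequalities.** For $y,z\in\mathbb D^N$,

$$\tfrac12\max_t|\tilde z|^4\le\Xi(z)\le\max_t|\tilde z|^2,\tag{3}$$

$$\max_k|K_k(y)-K_k(z)|\le4\|y-z\|,\qquad\|y-z\|^4\le4\,(K(y)-K(z),y-z).\tag{4}$$

The left side of (3), which holds for all $z\in\mathbb C^N$, is Cauchy–Schwarz applied to the $2N-1$ coefficients of $\tilde z^2$. The right side follows from Parseval's bound $N\int|\tilde z|^2\le1$. Inequalities (4) follow from these facts and the pointwise bounds

$$\big|\xi|\xi|^2-\xi'|\xi'|^2\big|\le\tfrac32(|\xi|^2+|\xi'|^2)|\xi-\xi'|,\qquad \mathrm{Re}\,(\xi|\xi|^2-\xi'|\xi'|^2)\overline{(\xi-\xi')}\ge\tfrac14|\xi-\xi'|^4 .$$

Choose $\mathcal S$ so that

$$\sup_t\Big|\frac1D\sum_{j\in\mathcal S}e^{2\pi ijt}-\frac1N\sum_ke^{2\pi ikt}\Big|\le\frac C{\sqrt{\log N}}.$$

A random list has this property with positive probability, by Hoeffding's inequality on a grid of $N^2$ values of $t$.

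The sequence $|K_k(y)-K_k(z)|^2$ consists of Fourier coefficients of a function of $L^1$ norm at most $4$. Its average over $\mathcal S$ therefore approximates its full average. With (4), this gives

$$\|y-z\|^8\le\frac{64}D\sum_{j\in\mathcal S}|K_j(y)-K_j(z)|^2+\frac C{\sqrt{\log N}}.\tag{5}$$

Thus $D$ numbers control the whole overlap profile.

**Cascades.** We use the following standard facts [20]. Attach independent random marks to the vertices, with $J$ at the root. Let $\Omega_L$ be the log partition function at a leaf. Define $\Omega_{\ell-1}=x_\ell^{-1}\log\mathbb E_\ell e^{x_\ell\Omega_\ell}$, where $\mathbb E_\ell$ integrates the mark at depth $\ell$.

- We have $\mathbb E\log Z=\mathbb E\Omega_0$. Given the root mark, $\log Z-\Omega_0$ is a difference of two identically distributed variables whose second moments depend only on the exponents.
- Under $\mathbb E\langle\cdot\rangle$, the genealogy of the replicas has the same law as without marks. In particular, given $\ell_{12}=\ell$, the event $\ell_{13}=\ell'$ has probability $\frac12(\delta+\mathbf 1_{\ell=\ell'})$, and the event $\ell_{23}>\ell$ has probability $\frac12(1-x_{\ell+1})$.
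- Given the genealogy, the marks form a branching Markov chain with transition densities $e^{x_\ell(\Omega_\ell-\Omega_{\ell-1})}$. The configurations are then drawn independently from the Gibbs measures of their leaves.

If $\Omega_L$ is a sum of terms with independent marks, the recursion and the chain factorize. For one mode in a Gaussian tree field of covariance $Q(X)$ per real component, with the compensating term $-\frac12Q(x_L)|a|^2$, the recursion is the Cole–Hopf solution of (2). The chain is then the single-mode process.

Write $\mathbb E[\,\cdot\mid\ell]$ for conditioning on the marks down to depth $\ell$ along one branch. Then $p_k(x_\ell)=\mathbb E|\mathbb E[a_k\mid\ell]|^2$. Hence $p$ is a path with values in $[0,1]^N$.

**Gaussian comparison.** Consider two Gibbs exponents $\mathcal G_i-\frac12\mathrm{Var}\,\mathcal G_i+W_i$, $i=0,1$, with $\mathcal G_i$ centred Gaussian and $W_i$ deterministic. Let $\Delta=\mathrm{Cov}_1-\mathrm{Cov}_0$ and $W=W_1-W_0$. Along the usual interpolation, integration by parts gives

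$$\frac d{dt}\mathbb E\log Z_t=\mathbb E\big\langle W-\tfrac12\Delta^{12}\big\rangle_t.\tag{6}$$

For a function $f$ of two replicas, $\frac d{dt}\mathbb E\langle f\rangle_t$ is a fixed linear combination of terms $\mathbb E\langle f\Delta^{ij}\rangle_t$ with $i\ne j$, and $\mathbb E\langle fW^i\rangle_t$.

Suppose $\Delta$ and $W$ are bounded. Gronwall's inequality then shows that expectations of any $f\ge0$ are comparable for all $t$. It follows that

$$|\mathbb E\log Z_1-\mathbb E\log Z_0|+\sup_{|f|\le1}\big|\mathbb E\langle f\rangle_1-\mathbb E\langle f\rangle_0\big|\le C\,\mathbb E\langle|\Delta^{12}|+|W|\rangle_1.\tag{7}$$

We also need a *compensated* model, in which $\frac12\beta_u^2N\Xi(I)$ is subtracted from the exponent. We label it $\tau=0$ and label the physical model $\tau=1$. The next two lemmas hold for both models, uniformly in $u\ge u_0>0$, in the kept set and in the $\mu_k$. In each case, $\rho$ and $p$ are those of the model considered.

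### 3.2 Concentration of the overlap profile

**Lemma 1.** $\mathbb E\langle\|z-p(X)\|+\|I-\rho\|\rangle=o(1)$.

*Proof.* Fix $L$, and write $o_N(1)$ for errors that vanish as $N\to\infty$ after averaging over $\gamma,\lambda$.

*Step 1: concentration of the perturbation.* Let $\gamma$ be one of the $\gamma_{j\ell}$ or $\lambda_j$. Put $U=\partial_\gamma Y$ and $f(\gamma)=\log Z$. Then

$$f''\ge\langle(U-\langle U\rangle)^2\rangle-s^2,\qquad|\mathbb Ef'|\le Cs^2,\qquad\mathrm{Var}f\le C_LN.$$

The last bound combines Gaussian concentration of $\Omega_0$ with the first cascade fact.

Integrating the first inequality over $\gamma\in[1,2]$ bounds the thermal fluctuations of $U$ by $Cs$ on average. The function $f+s^2\gamma^2/2$ is convex. Comparing its derivative with difference quotients of step $N^{1/4}/s$ gives $\int_1^2\mathbb E|f'-\mathbb Ef'|\,d\gamma\le C_LsN^{1/4}$. Since $N^{1/4}\ll s$,

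$$s^{-2}\,\mathbb E\langle|U-\mathbb E\langle U\rangle|\rangle=o_N(1),$$

uniformly in $j$ and $\ell$.

For $\gamma=\lambda_j$, this is concentration of $K_j(I)$. For $\gamma=\gamma_{j\ell}$, multiply $U$ by a bounded function $f$ of two replicas and integrate by parts. The self-overlap term cancels against the compensator in $Y$. Subtract the identities for consecutive levels. With $R=\mathrm{Re}\,K_j(z)$, the result is

$$\mathbb E\big\langle f\,\big(2R^{13}\mathbf 1_{\ell_{13}=\ell'}-R^{12}\mathbf 1_{\ell_{12}=\ell'}\big)\big\rangle=\mathbb E\langle f\rangle\,\mathbb E\langle R^{12}\mathbf 1_{\ell_{12}=\ell'}\rangle+o_N(1).\tag{8}$$

*Step 2: concentration given the level.* We have $R^{12}=\phi(a^1)\cdot\phi(a^2)$, where

$$\phi(a)=\big(N^{-1}a_{k_1}\bar a_{k_2}a_{k_3}\big)_{k_1-k_2+k_3=j}$$

is viewed as a real vector of norm at most one. Let $M_\ell$ and $\Sigma_\ell$ be its conditional mean and covariance at depth $\ell$. Set

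$$r_\ell=\mathbb E|M_\ell|^2,\qquad A_\ell=\mathbb E\|\Sigma_\ell+M_\ell M_\ell^\top\|_F^2,\qquad B_\ell=\mathbb E(\phi\cdot M_\ell)^2 .$$

Given $\ell_{12}=\ell$, the first two moments of $R^{12}$ are $r_\ell$ and $A_\ell$. Expanding the squares shows that $A_\ell-B_\ell\ge\mathbb E\|\Sigma_\ell\|_F^2$.

Use (8) with $f=R^{12}\mathbf 1_{\ell_{12}=\ell}$ and $\ell'=\ell$. Given $\ell_{12}=\ell$, there are two ways to have $\ell_{13}=\ell$:

- If $\ell_{23}>\ell$, which has probability $\frac12(1-x_{\ell+1})$, the mean of $R^{12}R^{13}$ is at most $A_\ell$ by Cauchy–Schwarz.
- If all three replicas separate at depth $\ell$, which has probability $\frac12(\delta+x_{\ell+1})$, that mean is $B_\ell$.

Therefore $x_{\ell+1}(A_\ell-B_\ell)\le\delta(B_\ell-r_\ell^2)+o_N(1)$, and so

$$A_\ell-B_\ell\le\frac1{\ell+1}+o_N(1).$$

For $\ell<L$, use the same $f$ with $\ell'=\ell+1$. This gives

$$\mathbb E(\phi\cdot M_\ell)(\phi\cdot M_{\ell+1})=r_\ell r_{\ell+1}+o_N(1).$$

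Since $\mathbb E|M_{\ell+1}-M_\ell|^2=r_{\ell+1}-r_\ell$, we obtain

$$B_\ell-r_\ell^2\le2\sqrt{r_{\ell+1}-r_\ell}+o_N(1).$$

Finally, $\mathrm{Im}\,K_j(z)=\phi(a^1)\cdot T\phi(a^2)$ for an antisymmetric orthogonal matrix $T$. Because $M_\ell\cdot TM_\ell=0$, its conditional second moment is at most $\|\Sigma_\ell\|_F^2+2\|\Sigma_\ell\|_F$.

The increments of $r_\ell$ sum to at most one. Averaging these bounds over $\ell$ yields

$$\mathbb E\langle|K_j(z)-r_{\ell_{12}}|^2\rangle\le CL^{-1/2}+o_N(1).$$

*Step 3: the whole profile.* Apply (5) to two independent copies $z,z'$ drawn from the averaged law at the same level. This gives $\mathbb E\|z-z'\|=o(1)$. Jensen's inequality replaces $z'$ by its conditional mean $p(X)$. The same argument applies to $I$. ∎

### 3.3 The cavity step

Put $Q^u_k=4\beta_u^2K_k(p)$ and $\mu^u_k=e^{2\tau\beta_u^2K_k(\rho)|a|^2}\mu_k$.

**Lemma 2.** The following hold uniformly in $k\neq k'$.

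(i) The values of $\mathbb E\log Z$ with mode $k$ on and off differ by $\psi(Q^u_k,\mu^u_k)+o(1)$.

(ii) For kept modes $k,k'$, the averaged law of $(X,a_k^1,a_k^2,a^1_{k'},a^2_{k'})$ is within $o(1)$ in total variation of the following law. Given $X$, the two modes are independent. The pair $(a^1_k,a^2_k)$ comes from two copies of the single-mode process for $(Q_k^u,\mu_k^u)$ that coincide until time $Q^u_k(X)$ and then continue independently. The same holds for $k'$.

*Proof.* Compare the system with $k$ on to a decoupled system. In the latter, set $a_k=0$ in the original exponent. Then give mode $k$ the measure $\mu_k^u$ and an independent compensated tree field of covariance $Q^u_k(X)$.

Only $O(N)$ quadruplets contain $k$ more than once. Also, changing one coordinate changes each $K_j$ by $O(1/N)$. Hence the differences in (7) are

$$\Delta=4\beta_u^2\,\mathrm{Re}\,\bar z_k\big[K_k(z)-K_k(p(X))\big]+O(s^2DL/N),$$

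$$W=2\tau\beta_u^2I_k\big[K_k(I)-K_k(\rho)\big]+O(s^2D/N).$$

These are bounded, and their mean moduli are $o(1)$ by Lemma 1 and (4).

If $k$ is off in the system that defines $(\rho,p)$, regard $a_k$ as a free variable absent from the exponent. Switching it on changes the covariance and $W$ by bounded amounts. The smallness of the two brackets therefore transfers by the Gronwall bound.

The decoupled system factorizes, so (7) proves (i). For (ii), decouple both modes. Only $O(N)$ quadruplets contain both, and the same argument applies. ∎

### 3.4 The free energy

Convexity and (4) give

$$\tfrac12\beta^2\Xi(I)=2\beta^2(K(\rho),I)-\tfrac32\beta^2\Xi(\rho)+\mathcal B(I,\rho),\qquad0\le\mathcal B\le C\|I-\rho\|.\tag{9}$$

Let $Z_\rho$ be $Z$ with the extra factor $e^{-N\mathcal B(I,\rho)}$ inside the integral. It equals $e^{-3\beta^2N\Xi(\rho)/2}$ times the compensated partition function with measures $\mu^\rho_k$.

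**Upper bound.** For any path $p$, take a cascade whose exponents are its jump points. Compare two compensated Gaussian fields. The first is $\beta H(a)+y^\alpha$, where $y$ has covariance $3\beta^2N\Xi(p(X))$. The second is $\sum_k\mathrm{Re}\,\bar h_k^\alpha a_k$, with independent tree fields of covariances $Q_k(X)$. Their covariance difference is

$$\beta^2N\big[\Xi(z)-4(K(p(X)),z)+3\Xi(p(X))\big]\ge0.$$

The field $y$ contributes $-\frac32\beta^2N\int\Xi(p)$ to the mean log partition function. Thus (6) gives

$$N^{-1}\mathbb E\log Z_\rho\le\mathcal P_*(\rho).\tag{10}$$

By (5), rounding the $D$ numbers $K_j(\rho)$ to multiples of $1/N$ determines $\rho$ within $o(1)$ in norm. Hence $[0,1]^N$ has an $o(1)$-net $\mathcal R$ with at most $(N+1)^D=e^{o(N)}$ points. By (9),

$$Z\le e^{o(N)}\sum_{\rho\in\mathcal R}Z_\rho.$$

Gaussian concentration of each $\log Z_\rho$ now gives $F_N\le\mathcal F_N+o(1)$.

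**Lower bound.** Let $\Lambda_\tau(u)$ be the free energy per mode of the perturbed model at any fixed $u\in(0,1]$, averaged over the other parameters. Its derivative has two contributions. The probability of keeping a mode contributes the average of the differences in Lemma 2(i). The temperature contributes

$$\frac{d\beta_u^2}{du}\cdot\frac12\,\mathbb E\langle\tau\Xi(I)-\Xi(z)\rangle,\qquad\frac{d\beta_u^2}{du}=-3\beta^2u^{-4}.$$

Use Lemma 1 and the homogeneity of $K$ and $\Xi$. With an overline for the average over parameters, we find

$$\Lambda'_\tau(u)=\overline{\mathcal P(\tau\rho/u,\,p/u)}+o(1),\tag{11}$$

uniformly for $u\ge u_0$.

For $\tau=0$, the right side is at least $\mathcal P_*(0)-o(1)$, and $\mathcal P_*(0)\le\mathcal P(0,0)=0$. Jensen's inequality gives $\Lambda_0(u_0)\ge-\beta^2u_0/2-o(1)$, because a quadruplet of distinct modes survives with probability $u_0^4$. Integrating (11) and then letting $u_0\to0$ gives

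$$\Lambda_0(u)\ge u\,\mathcal P_*(0)-o(1).$$

This bound extends to the finite measures $\mu_k^\rho$, since their normalizations add the same amount to both sides.

For any $\rho\in[0,1]^N$, the tangent to $\Xi$ at $u\rho$ gives

$$\tfrac12\beta_u^2\Xi(I)\ge2\beta^2(K(\rho),I)-\tfrac32\beta^2u\,\Xi(\rho).$$

Applying the bound on $\Lambda_0$ with the measures $\mu_k^\rho$, and maximizing over $\rho$, we obtain

$$\Lambda_1(u)\ge u\,\mathcal F_N-o(1).\tag{12}$$

Since $\Lambda_1(1)=F_N+o(1)$, Theorem 1 follows. ∎

**Proof of Theorem 2(a).** Integrate (11) over $[1-\varepsilon,1]$, and use (12) and Theorem 1. The parameter average of $\mathcal P(\rho/u,p/u)$ is at most $\mathcal F_N+o(1)$. By (6), removing the factors $1/u$ costs $O(\varepsilon)$.

Conversely, Jensen's inequality gives $\log Z_\rho-\log Z\ge-N\langle\mathcal B\rangle$ in the perturbed model. Moreover, $\mathbb E\langle\mathcal B\rangle=o(1)$ by Lemma 1. By (6), removing the perturbation changes both free energies per mode by errors $\simeq0$. Together with (10), this yields

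$$\mathcal P(\rho,p)\ge\mathcal P_*(\rho)\ge\mathcal F_N-e,\qquad e\simeq0.$$

The two bounds prove (a). ∎

### 3.5 The response of a single mode

**Lemma 3.** Assume (1). Take $\mu=\mu_k^\rho$ with $\rho\in[0,1]^N$, and paths $Q,\hat Q\le V=4\beta^2$. Then:

(i) $\Gamma(0)=\Theta(0)=0$, $\;c\le\Gamma'\le1$ and $cv\le\Theta'(v)\le C$.

(ii) If $\zeta\le m$ on $[0,v_0)$, then $\int_0^{v_0}\Gamma\le\frac12e^{2mv_0}v_0\,\Gamma(v_0)$.

(iii) $\displaystyle\psi(\hat Q,\mu)-\psi(Q,\mu)=\frac12\int_0^1\!\int_{\hat Q(x)}^{Q(x)}\Gamma(v)\,dv\,dx+O(\|\hat Q-Q\|_1^2)$.

*Proof.* The values at zero follow from rotation invariance and $h_0=0$.

Put $M_v=\nabla\Phi(v,h_v)$ and $\mathsf A_v=\nabla^2\Phi(v,h_v)$. Itô's formula gives

$$dM=\mathsf A\,dB,\qquad d\mathsf A=-\zeta\mathsf A^2dv+\text{martingale}.$$

Thus $M_v=\mathbb E[a\mid h_v]$ and $\Gamma'=\mathbb E\|\mathsf A\|_F^2$. Since $0\le\zeta\le1$ and $\mathsf A_V=\mathrm{Cov}(a\mid h_V)$,

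$$\mathbb E[\mathsf A_V\mid h_v]\preceq\mathsf A_v\preceq\mathrm{Cov}(a\mid h_v).$$

The terminal law of $a$ at field $h$ has density at least $e^{-2|h|-2\beta^2}$ with respect to $\mu_k$. Both $\mathrm{tr}\,\mathsf A_V$ and the variance of $|a|^2$ under that law are therefore at least $\sigma e^{-2|h|-2\beta^2}$. The drift of $h$ is bounded by one, so the bounds on $\Gamma'$ follow.

Next let $n(v,h)=\mathbb E[|a|^2\mid h_v=h]$. It solves

$$\partial_vn+\tfrac12\Delta n+\zeta\nabla\Phi\cdot\nabla n=0,$$

and $\Theta'=\mathbb E|\nabla n|^2$. Differentiating this equation gives $|\nabla n|\le e^V$.

For the lower bound, note that $n$ is radial. With $r=|h|$, the function $\chi=r^{-1}\partial_rn$ solves

$$\partial_v\chi+\tfrac12\Big(\partial_r^2+\frac3r\partial_r\Big)\chi+\zeta\,\partial_r\Phi\,\partial_r\chi+\zeta(\Delta\Phi)\chi=0.\tag{13}$$

This is a radial equation in four dimensions, with bounded drift and nonnegative potential.

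Let $\mathsf b=\mathsf I_1/\mathsf I_0$ be the ratio of modified Bessel functions. It is increasing and satisfies $\mathsf b'(r)+\mathsf b(r)/r=1-\mathsf b(r)^2>0$. At the terminal time,

$$\chi(V,r)=r^{-1}\mathrm{Cov}\big(I,\sqrt I\,\mathsf b(r\sqrt I)\big)\ge\tfrac12\big(1-\mathsf b(r)^2\big)\mathrm{Var}\,I .$$

Indeed, the second argument of the covariance has derivative $\frac r2(1-\mathsf b(r\sqrt I)^2)$ in $I$. The Feynman–Kac formula for (13) now gives $\chi(v,r)\ge c$ for $r\le1$.

By Girsanov's theorem, the event $\frac12\sqrt{v/V}\le|h_v|\le\sqrt{v/V}$ has probability at least $c$. Hence $\Theta'(v)\ge cv$, which proves (i).

For (ii), Itô's formula gives $\Gamma''\ge-2\zeta\,\mathbb E\,\mathrm{tr}\,\mathsf A^3\ge-2m\Gamma'$. So $e^{2mv}\Gamma'(v)$ is nondecreasing. Chebyshev's integral inequality gives

$$\int_0^{v_0}\Gamma\le\int_0^{v_0}(v_0-v)e^{2mv}\Gamma'\,dv\le\frac{v_0}2\int_0^{v_0}e^{2mv}\Gamma'\,dv,$$

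which implies the claim.

For (iii), the difference $\hat\Phi-\Phi$ solves a linear equation with zero terminal value, drift $\frac12\hat\zeta(\nabla\Phi+\nabla\hat\Phi)$ and source $\frac12(\hat\zeta-\zeta)|\nabla\Phi|^2$. The Hessians are bounded, so differentiating once gives $|\nabla\hat\Phi-\nabla\Phi|\le C\|\hat\zeta-\zeta\|_1$. By Gronwall's inequality, the associated diffusion stays within $C\|\hat\zeta-\zeta\|_1$ of $h$. Feynman–Kac then gives

$$\psi(\hat Q,\mu)-\psi(Q,\mu)=\tfrac12\int(\hat\zeta-\zeta)\Gamma\,dv+O(\|\hat\zeta-\zeta\|_1^2).$$

Fubini's theorem and the identity $\|\hat\zeta-\zeta\|_1=\|\hat Q-Q\|_1$ finish the proof. ∎

### 3.6 Equivalence of the two overlaps

We prove Theorem 2(b) and (c). In Lemma 2(ii), replacing $\beta_u$ by $\beta$ adds only $O(\varepsilon)$ to $\Delta$ and $W$. The fraction of modes switched off is $\simeq0$. Applying that lemma to $z_k$ gives

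$$\frac1N\sum_k|p_k(X)-\Gamma_k(Q_k(X))|\simeq0.\tag{14}$$

By Lemma 1 and (3), $\tilde z$ is uniformly close to the Fourier transform of $p(X)$. Since $p\ge0$, the modulus of this transform is maximal at $t=0$. Hence

$$q_{12}\simeq q^*_{12}\simeq N^{-1}\sum_kp_k(X)\simeq q(X).$$

Now put $f_k=(I_k^1-\rho_k)(I^2_k-\rho_k)-\Theta_k(Q_k(X))$. Lemma 2(ii) shows that $\rho_k$ approximates the mean intensity of the single-mode process. In the decoupled law, given $X$, the variables $f_k$ and $f_{k'}$ are therefore independent with vanishing means. Thus

$$\mathbb E\langle(\mathcal C_{12}-\mathcal C(X))^2\rangle=N^{-2}\sum_{k,k'}\mathbb E\langle f_kf_{k'}\rangle\simeq0,$$

which proves (b).

For $x<x'$, let $d$ be the average over $k$ of $Q_k(x')-Q_k(x)\ge0$. Lemma 3(i) and Cauchy–Schwarz give

$$cd\le q(x')-q(x)\le d,\qquad cd^2\le\mathcal C(x')-\mathcal C(x)\le Cd .$$

The same bounds hold with the initial point replaced by $Q=0$. Define $g$ by linear interpolation through $(0,0)$ and the points $(q(x_\ell),\mathcal C(x_\ell))$, with slope one outside their range.

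The inequalities in (c) hold between any two nodes and inside each segment. Any interval splits into at most three such pieces, so they hold in general after reducing $\kappa$. ∎

### 3.7 The shape of the overlap distribution

**Proof of Proposition 1.** Time-translation invariance gives $\langle a_k\bar a_l\rangle=0$ for $k\ne l$. Since

$$\langle|\tilde z(0)|^2\rangle=N^{-2}\sum_{k,l}|\langle a_k\bar a_l\rangle|^2,$$

part (a) follows.

For (b), remove from $H$ the terms that contain $a_k$ more than once. By (7), this changes $\mathbb E\langle I_k\rangle$ by $o(1)$. The conditional law of $|a_k|$ is then its law under $\mu_k$, tilted by the increasing function $\mathsf I_0(|h||a_k|)$ for some $h$. Hence

$$\mathbb E\langle I_k\rangle\ge\int|a|^2d\mu_k-o(1)\ge\sigma-o(1).$$

By (3), $\mathbb E\langle\Xi(I)\rangle\ge\sigma^4/2-o(1)$.

Each mode occupies each of the four positions in at most $N^2$ quadruplets. Therefore $\mathbb E(H(a)-H(b))^2\le16\sum_k|a_k-b_k|^2$. The Sudakov–Fernique inequality gives $\mathbb E\max H\le4\sqrt{\pi/2}\,N<6N$. Integration by parts now yields

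$$\beta\,\mathbb E\langle\Xi(I)-\Xi(z)\rangle=N^{-1}\mathbb E\langle H\rangle\le6 .$$

Finally, $\Xi(z)\le(q^*_{12})^2$ by (3). ∎

The proof of (b) also applies to the perturbed model, up to errors $\simeq0$. One only has to set $a_k=0$ in $Y$ in the first step.

**Proof of Theorem 2(d).** Since $\Gamma_k(v)\le v$,

$$q(x)\le\frac1N\sum_kQ_k(x)\le4\beta^2\Big(\frac1N\sum_kp_k(x)\Big)^3 .$$

By (14), $q(X)\le4\beta^2q(X)^3$ up to an error $\simeq0$. This proves the gap. The weight beyond the gap is then bounded below by Proposition 1(b).

For the atom, fix $0<\theta<m$. Let $\hat p$ equal $0$ on $[0,\theta)$, $p(\cdot-\theta)$ on $[\theta,m)$, and $p$ on $[m,1)$. This is a path, and Lemma 3(iii) gives

$$\mathcal P(\rho,\hat p)-\mathcal P(\rho,p)=\int_{m-\theta}^m\Big[\frac1{2N}\sum_k\int_0^{Q_k(x)}\Gamma_k-\frac{3\beta^2}2\Xi(p(x))\Big]dx+O(\theta^2).$$

For $x<m$, we have $\zeta_k\le m$ on $[0,Q_k(x))$ and $2mQ_k\le2/5$. Also $(Q,p)=4\beta^2\Xi(p)$. By Lemma 3(ii) and (14), the integral is at most

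$$-\beta^2\big(\tfrac32-e^{2/5}\big)\int_{m-\theta}^m\Xi(p(x))\,dx,$$

up to an error $\simeq0$. The constant $\frac32-e^{2/5}$ is positive.

By part (a), the left side is nonnegative up to an error $\simeq0$. Since $\Xi(p(x))$ is nondecreasing, $\Xi(p(m-\theta))\le C\theta$ asymptotically. Letting $\theta\to0$ shows that $\Xi(p(x))\simeq0$ for every $x<m$. By (3) and part (b), the overlap vanishes with asymptotic probability at least $m$. ∎

## 4. Measuring the order parameter from emission spectra

Experiments subtract the mean spectrum of one sample, whereas $\mathcal C_{12}$ subtracts the disorder-averaged spectrum $\rho$. The choice of centring can be avoided by using the distance between two shots,

$$d_{ab}=\frac1N\sum_k(I^a_k-I^b_k)^2=\mathcal C_{aa}+\mathcal C_{bb}-2\mathcal C_{ab}.$$

The two-mode argument of Section 3.6 also shows that $\mathcal C_{aa}$ concentrates. With $d_0=2\mathbb E\langle\mathcal C_{11}\rangle$, Theorem 2 gives

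$$d_{ab}\simeq d_0-2g(q^*_{ab}),\qquad a\ne b.\tag{15}$$

In this model, the averaged histogram of spectral distances is thus the overlap distribution in a strictly monotone coordinate. Computing it requires neither the phases nor the time delays. The distances are also asymptotically ultrametric, because they are a nonincreasing function of the branching depth.

The shot-centred covariance used in [1,3], before its normalization, is exactly

$$\frac1N\sum_k(I_k^a-\bar I_k)(I_k^b-\bar I_k)=-\tfrac12\big(d_{ab}-d_{a\cdot}-d_{\cdot b}+d_{\cdot\cdot}\big).$$

Here the bar and the dots denote averages over shots. This matrix mixes the overlap of a pair with the overlaps of its two members with all other shots. Each row sums to zero, so negative entries must occur unless the matrix vanishes. Equation (15) is therefore the more direct route to $P(q^*)$.

## 5. Conclusions and Outlook

We have obtained the free energy of a mode-locked random laser and proved that its IFO determines the aligned Parisi overlap. This takes the correspondence used in experiments beyond the narrowband approximation, without a replica ansatz. The narrowband relation $\mathcal C=q^2$ is replaced by $\mathcal C=g(q^*)$, where $g$ is computed from single-mode equations.

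The scope of the results is limited in several ways. We assume an exact comb, bounded amplitudes and centred complex couplings. The real couplings and global constraints used in simulations are covered only by the first inequality of Proposition 1(a). Theorem 1 and Proposition 1 concern the unperturbed model, while Theorem 2 requires the vanishing perturbation. We have not proved uniqueness of the optimizer, and the pumping bounds in Theorem 2(d) are not sharp.

The next questions are the exact threshold, the number of steps of replica symmetry breaking, and the extension to irregularly spaced frequencies.
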